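\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\co}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\baire}{\NN^{\NN}}
\newcommand{\sub}{\subseteq}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Lra}{\Leftrightarrow}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title[On Sierpi\'nski's statements $C_8$ and $C_9$]{A short proof of a theorem of Pol and Zakrzewski on Sierpi\'nski's statements $C_8$ and $C_9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pol and Zakrzewski characterized the equalities $\bb=\aleph_1$ and, for regular $\co$, $\dd=\co$ by the failure of uniform continuity, and of uniform convergence, on large sets of reals. We derive both characterizations from one compactness argument, applied to the function that records the parities of the partial quotients of an irrational number.
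\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Among the consequences of the Continuum Hypothesis collected in Sierpi\'nski's book \cite{Si} are two statements, labelled $C_8$ and $C_9$, which say that continuity and pointwise convergence can fail to be uniform on every uncountable set. They are the case $\lambda=\co$, $\kappa=\aleph_1$ of the following statements, introduced by Pol and Zakrzewski \cite{PZ1} for cardinals $\aleph_1\leq\kappa\leq\lambda\leq\co$.

\begin{enumerate}
\item[$C_8(\lambda,\kappa)$] Some set $E\sub\RR$ with $|E|=\lambda$ carries a continuous real function whose restriction to each $A\sub E$ with $|A|=\kappa$ fails to be uniformly continuous.

\item[$C_9(\lambda,\kappa)$] Some set $E\sub\RR$ with $|E|=\lambda$ carries a pointwise convergent sequence of real functions whose convergence fails to be uniform on each $A\sub E$ with $|A|=\kappa$.
\end{enumerate}

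Sierpi\'nski showed that $C_8$ implies $C_9$, and that $C_9$ is equivalent to the existence of a Banach--Kuratowski matrix. Bartoszy\'nski and Halbeisen \cite{BH} expressed the latter condition in terms of $K$-Lusin sets. We refer to \cite{PZ1} for this history. The main result of \cite{PZ1} reverses Sierpi\'nski's implication for two pairs of cardinals.

\begin{theorem}[Pol and Zakrzewski]\label{main}\hfill
\begin{enumerate}
\item If $\co$ is regular, then $C_8(\co,\co)\Lra C_9(\co,\co)\Lra\dd=\co$.
\item $C_8(\aleph_1,\aleph_1)\Lra C_9(\aleph_1,\aleph_1)\Lra\bb=\aleph_1$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the construction of witnesses for $C_8$, and \cite{PZ1} has a separate method for each part. Part (1) rests on an oscillating function of Kuratowski and Sierpi\'nski, a Baire category argument and the Kechris--Louveau--Woodin theorem. Part (2) rests on Sierpi\'nski's theorem that uncountable $\lambda'$-sets exist, and on an auxiliary map that collapses the remainder of a compactification to a countable set. Such maps are used again in the sequel \cite{PZ2}. The passage from $C_8$ through $C_9$ to the cardinal equalities relies on a topological characterization of $C_9(\lambda,\kappa)$.

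The proof in this note needs none of these tools. We regard the irrationals as the product of the Baire space and the Cantor set, and take for $f$ the projection onto the Cantor set. If $f$ is uniformly continuous on a set $A$, then $f|A$ extends over the closure of $A$ in $[0,1]$, and the extension takes only countably many values at rational points. The preimage of a compact set omitting these values is a compact set of irrationals. This is Lemma \ref{key}, and both parts of the theorem follow from it in a few lines.

The closest earlier arguments are the proofs of Theorem 3.8, Lemma 3.9 and Theorem 3.10 in \cite{PZ1}. We owe to them the idea of using a product of the Baire space and the Cantor set with a countable remainder, of choosing a fibre that avoids the remainder, and of pairing an unbounded set with a $\lambda'$-set. Our simplification has three points. The interval $[0,1]$ is already a compactification of the required kind. The projection alone suffices, and it handles $\dd=\co$ as well. Finally, the theorem on $\lambda'$-sets can be replaced by enumerating countable initial segments of $\omega_1$, a device familiar from Sierpi\'nski's covering of the plane by countably many curves \cite[Chapter I]{Si}.

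\medskip

Section \ref{sec:2} derives the cardinal equalities from $C_9$. Section \ref{sec:3} deals with $C_8$ and completes the proof of Theorem \ref{main}. The comments in Section \ref{sec:4}, which that proof does not use, recover the refinements of the theorem given in \cite{PZ1}. We do not decide whether $C_9$ implies $C_8$.

\medskip

Throughout, $\NN=\{0,1,2,\ldots\}$, $\PP=[0,1]\setminus\QQ$, and $C$ is the ternary Cantor set. For $x,z\in\baire$ we write $x\leq z$ if $x(n)\leq z(n)$ for all $n$, and $x\leq^*z$ if this holds for all but finitely many $n$. A set $B\sub\baire$ is {\sl bounded} if there is $z\in\baire$ with $x\leq^*z$ for all $x\in B$. The cardinal $\bb$ is the least size of an unbounded set, and $\dd$ is the least number of bounded sets that cover $\baire$, cf. \cite{Bl}. Compact subsets of $\baire$ are bounded, since each coordinate takes finitely many values on them. A countable union of bounded sets is bounded, since $n\mapsto\max_{i\leq n}z_i(n)$ eventually dominates each of $z_0,z_1,\ldots$. In particular, $\aleph_1\leq\bb\leq\dd\leq\co$.

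\section{Uniform convergence and statement $C_9(\lambda,\kappa)$}\label{sec:2}

We use the classical coding of a point by the rate of convergence at that point.

\begin{lemma}\label{rates}
If $C_9(\lambda,\kappa)$ holds, then there are $m_\xi\in\baire$, $\xi<\lambda$, such that for each bounded $B\sub\baire$ the set $\{\xi:\ m_\xi\in B\}$ is a countable union of sets of size less than $\kappa$.
\end{lemma}

\begin{proof}
Let $E=\{p_\xi:\ \xi<\lambda\}$, enumerated injectively, and $u_n\to u$ witness $C_9(\lambda,\kappa)$. Choose $m_\xi(k)$ so that
$$
|u_n(p_\xi)-u(p_\xi)|\leq 2^{-k}\quad\hbox{for all } n\geq m_\xi(k).
$$
For each $z\in\baire$ the convergence is uniform on $\{p_\xi:\ m_\xi\leq z\}$, so this set has size less than $\kappa$. It remains to note that $m\leq^*z$ implies $m\leq z'$ for one of the countably many finite modifications $z'$ of $z$.
\end{proof}

\begin{cor}\label{bounds}
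If $\kappa$ is regular, then $C_9(\kappa,\kappa)$ implies $\bb\leq\kappa\leq\dd$.
\end{cor}

\begin{proof}
Since $\kappa$ is regular and uncountable, a bounded set contains $m_\xi$ for fewer than $\kappa$ indices $\xi$. Hence $\{m_\xi:\ \xi<\kappa\}$ is unbounded, and $\bb\leq\kappa$. Also, $\kappa$ is a union of $\dd$ sets of size less than $\kappa$, so $\kappa\leq\dd$ by regularity.
\end{proof}

\section{Uniform continuity and statement $C_8(\lambda,\kappa)$}\label{sec:3}

We begin with Sierpi\'nski's implication, cf. \cite[Proposition 3.1]{PZ1}.

\begin{proposition}\label{8to9}
$C_8(\lambda,\kappa)\Ra C_9(\lambda,\kappa)$.
\end{proposition}

\begin{proof}
Let $v:E\to\RR$ witness $C_8(\lambda,\kappa)$, and for $p\in E$ put
$$
u_n(p)=\sup\bigl\{\min(1,|v(p)-v(q)|):\ q\in E,\ |p-q|<2^{-n}\bigr\}.
$$
By continuity, $u_n\to0$ pointwise. If the convergence is uniform on $A\sub E$, then $v$ is uniformly continuous on $A$, so $|A|\neq\kappa$.
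\end{proof}

The continued fraction expansion $p=[0;a_0,a_1,\ldots]$ is a homeomorphism of $\PP$ onto $\{1,2,\ldots\}^{\NN}$. Write $a_n=2x(n)+1+\varepsilon_n$, where $x(n)\in\NN$ and $\varepsilon_n\in\{0,1\}$, and let $t=\sum_n2\varepsilon_n3^{-n-1}$. Then $p\mapsto(x,t)$ is a homeomorphism of $\PP$ onto $\baire\times C$. We identify $p$ with $(x,t)$ and define a continuous function
$$
f:\PP\to C,\qquad f(x,t)=t.
$$
Uniform continuity of $f$ always refers to the metric that $\PP$ and $C$ inherit from $\RR$.

\begin{lemma}\label{key}
If $f$ is uniformly continuous on $A\sub\PP$, then there is a countable set $L\sub C$ such that for every $\sigma$-compact $F\sub C\setminus L$ the set
$$
A[F]=\{x\in\baire:\ (x,t)\in A\hbox{ for some }t\in F\}
$$
is bounded.
\end{lemma}

\begin{proof}
Being uniformly continuous, $f|A$ extends to a continuous function $g:\bar A\to C$, where $\bar A$ is the closure of $A$ in $[0,1]$. Let $L=g(\bar A\cap\QQ)$. If $F\sub C\setminus L$ is $\sigma$-compact, then $g^{-1}(F)$ is $\sigma$-compact and contains no rational number. Thus it is a $\sigma$-compact subset of $\PP=\baire\times C$. Its projection to $\baire$ is $\sigma$-compact, hence bounded, and it contains $A[F]$.
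\end{proof}

For the first construction we apply the lemma to singletons $F$.

\begin{theorem}\label{d}
If $\dd=\co$, then there is $E\sub\PP$ with $|E|=\co$ such that $f|E$ witnesses $C_8(\co,\co)$.
\end{theorem}

\begin{proof}
Let $A_\beta$, $\beta<\co$, be all the relatively closed subsets of $\PP$ on which $f$ is uniformly continuous, and let $L_\beta$ be given for $A_\beta$ by Lemma \ref{key}. Choose recursively distinct points
$$
t_\alpha\in C\setminus\bigcup_{\beta<\alpha}L_\beta,\qquad\alpha<\co;
$$
at each step fewer than $\co$ points are excluded. The sets $A_\beta[\{t_\alpha\}]$, $\beta<\alpha$, are bounded and $|\alpha|<\dd$, so some $x_\alpha\in\baire$ lies in none of them. In other words, $(x_\alpha,t_\alpha)\notin A_\beta$ whenever $\beta<\alpha$.

The set $E=\{(x_\alpha,t_\alpha):\ \alpha<\co\}$ therefore has size $\co$ and meets each $A_\beta$ in fewer than $\co$ points. If $f$ is uniformly continuous on $A\sub E$, then by continuity it is uniformly continuous on the closure of $A$ in $\PP$. This closure is one of the sets $A_\beta$, so $|A|<\co$.
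\end{proof}

For the second construction, fix a homeomorphism $t\mapsto(h_n(t))_{n\in\NN}$ of $C$ onto $C^{\NN}$ and say that $t$ {\sl lists} the points $h_0(t),h_1(t),\ldots$. Every non-empty countable subset of $C$ is listed by some $t$, and for each $r\in C$ the set
$$
F_r=\{t\in C:\ t\hbox{ lists }r\}=\bigcup_n h_n^{-1}(r)
$$
is $\sigma$-compact.

\begin{theorem}\label{b}
If $\bb=\aleph_1$, then there is $E\sub\PP$ with $|E|=\aleph_1$ such that $f|E$ witnesses $C_8(\aleph_1,\aleph_1)$.
\end{theorem}

\begin{proof}
Take an unbounded set $\{y_\beta:\ \beta<\omega_1\}\sub\baire$ and distinct points $r_\beta\in C$, $\beta<\omega_1$. For each $\alpha<\omega_1$ choose $x_\alpha\in\baire$ and $t_\alpha\in C$ such that
$$
y_\beta\leq^*x_\alpha\quad\hbox{and}\quad t_\alpha\hbox{ lists }r_\beta\qquad\hbox{for all }\beta\leq\alpha.
$$
Let $E=\{(x_\alpha,t_\alpha):\ \alpha<\omega_1\}$. The points $x_\alpha$ form an unbounded, hence uncountable, set, so $|E|=\aleph_1$.

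Suppose that $f$ is uniformly continuous on $A\sub E$, and let $L$ be given by Lemma \ref{key}. The members of $L$ together list only countably many points, so $F_{r_\beta}\cap L=\emptyset$ for some $\beta$. Then $A[F_{r_\beta}]$ is bounded, say by $z$. Pick $\gamma$ with $y_\gamma\not\leq^*z$. For $\alpha\geq\max(\beta,\gamma)$ we have $t_\alpha\in F_{r_\beta}$ and $x_\alpha\not\leq^*z$, so $(x_\alpha,t_\alpha)\notin A$. Thus $A$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\co$ is regular, then Theorem \ref{d}, Proposition \ref{8to9} and Corollary \ref{bounds} give
$$
\dd=\co\ \Ra\ C_8(\co,\co)\ \Ra\ C_9(\co,\co)\ \Ra\ \dd=\co.
$$
With Theorem \ref{b} in place of Theorem \ref{d} we get
\[
\bb=\aleph_1\ \Ra\ C_8(\aleph_1,\aleph_1)\ \Ra\ C_9(\aleph_1,\aleph_1)\ \Ra\ \bb=\aleph_1.\qedhere
\]
\end{proof}

\section{Comments}\label{sec:4}

\subsection{$K$-Lusin sets}
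Following \cite{BH} and \cite{PZ1}, call an uncountable subset of a Polish space {\sl $\kappa$-$K$-Lusin} if it meets each compact set in fewer than $\kappa$ points, and {\sl $K$-Lusin} if this holds for $\kappa=\aleph_1$. Since $f$ is continuous on all of $\PP$, it is uniformly continuous on compact subsets of $\PP$. Hence the sets in Theorems \ref{d} and \ref{b} are, respectively, $\co$-$K$-Lusin and $K$-Lusin in $\PP$. In particular, Theorem \ref{d} gives the whole of \cite[Theorem 3.4]{PZ1}.

\subsection{Singular continuum}
Theorem \ref{d} does not assume that $\co$ is regular. If $\kappa<\co$ and $C_9(\co,\kappa)$ holds, then Lemma \ref{rates} gives $\co\leq\dd\cdot\kappa$, that is, $\dd=\co$. Thus $C_9(\co,\kappa)\Ra C_8(\co,\co)$ for every uncountable $\kappa<\co$, which is \cite[Theorem 3.8]{PZ1}.

\subsection{Larger $\lambda'$-sets}
A set $T\sub C$ is a {\sl $\lambda'$-set} in $C$ if each countable $L\sub C$ is a relative $G_\delta$-set in $T\cup L$. Equivalently, for each such $L$ there is a $\sigma$-compact $F$ with $T\setminus L\sub F\sub C\setminus L$. The points $t_\alpha$ in the proof of Theorem \ref{b} form a $\lambda'$-set, as each $F_{r_\beta}$ contains all but countably many of them. Lemma \ref{key} also yields the conditional statement in \cite[Theorem 3.10]{PZ1}, which concerns $\lambda'$-sets of any size.

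\begin{proposition}
Let $T$ be a $\lambda'$-set in $C$ of uncountable size $\nu$. If $C_9(\nu,\aleph_1)$ holds, or if $\baire$ contains a $K$-Lusin set of size $\nu$, then $C_8(\nu,\aleph_1)$ holds.
\end{proposition}

\begin{proof}
There are $m_\xi\in\baire$, $\xi<\nu$, such that each bounded set contains $m_\xi$ for only countably many $\xi$. In the first case this is Lemma \ref{rates}. In the second, enumerate the $K$-Lusin set injectively and note that $\{x:\ x\leq^*z\}$ is $\sigma$-compact.

Enumerate $T$ injectively as $\{t_\xi:\ \xi<\nu\}$ and let $E=\{(m_\xi,t_\xi):\ \xi<\nu\}$. If $f$ is uniformly continuous on $A\sub E$, take $L$ from Lemma \ref{key} and a $\sigma$-compact $F$ with $T\setminus L\sub F\sub C\setminus L$. Whenever $(m_\xi,t_\xi)\in A$, either $t_\xi\in L$ or $m_\xi$ belongs to the bounded set $A[F]$. Each alternative holds for only countably many $\xi$, so $A$ is countable.
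\end{proof}

\end{document}
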